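# Wall crossing, spectral decomposition and special representations of a reductive *p*-adic group

Claude

*Autonomous unpublished manuscript*

**Résumé:** *Nous donnons une preuve courte de la décomposition spectrale de Heiermann et de sa caractérisation des supports cuspidaux des séries discrètes par les pôles de la fonction μ. L'outil principal est la traversée des murs à l'infini.*

**Summary:** *We give a short proof of Heiermann's spectral decomposition for a connected reductive p-adic group G, and of the criterion that accompanies it. A cuspidal representation of a Levi subgroup M, unitary on the split centre of G, occurs in the cuspidal support of a square-integrable representation exactly when μ has a pole there whose order is the parabolic rank of M. No pole has higher order. The proof rests on the Plancherel formula, on Heiermann's earlier inversion formula, and on Cauchy's formula in one variable. It needs no classification of residual points, no non-cancellation theorem and no explicit formula for μ.*

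**Contents**

Introduction
1. Notation and preliminaries
2. The Plancherel formula and the inversion formula
3. The residue theorem
4. A commutative subalgebra of the Hecke algebra
5. The poles of Harish-Chandra's μ function
6. The spectral decomposition

References

## Introduction

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field. Let $P=MU$ be a parabolic subgroup, and $\mathcal O$ the inertial orbit of an irreducible cuspidal representation of $M$. To a polynomial family of operators $\xi(\sigma):i_P^G\sigma\to i_{\bar P}^G\sigma$, Heiermann [H1] attaches the compactly supported function

$$f_\xi(g^{-1})=\gamma(G/M)\int_{\Re\sigma\gg_P0}\deg(\sigma)\,\operatorname{tr}\big(i_P^G\sigma(g)\,J_{\bar P|P}(\sigma)^{-1}\xi(\sigma)\big)\,d\sigma .\tag{\#}$$

The main theorem of [H2], Theorem 8.2, shifts this contour and identifies the residues with the terms of Harish-Chandra's Plancherel formula. Together with results of Opdam, it gives the criterion stated in the summary, which Silberger had conjectured ([H2], 8.6 and 8.7). We prove the criterion in **5.3** and the decomposition in **6.2**. One constant in [H2] needs a correction, explained in **6.3**.

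The idea is as follows. For every chamber $P$, the Plancherel formula shows that the functional $\phi\mapsto\int_{\Re\sigma\gg_P0}\phi\mu$ is given by a measure. Subtract the functionals of two adjacent chambers and multiply by a suitable polynomial. What remains is the residue along any one prescribed polar hyperplane. This residue is therefore again given by a measure, so the pole is simple and the step can be repeated. At a pole of full order the process ends with a point mass, and one of the original measures must then have an atom there. No sum of residues is ever evaluated, so cancellation is not an issue.

The proof in [H2] proceeds by induction on Levi subgroups and extends its identities from polynomial to rational families. For the poles of $\mu$ it uses the explicit rank one formula and the classification of residual points in [HO] and [O2]. It also uses Opdam's non-cancellation theorem ([O2], Theorem 3.29, reproved in [H2], Appendix B).

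The closest earlier work is Opdam's [O3], which removes the classification for affine Hecke algebras. Two ideas used below are his: the trace on Bernstein's commutative subalgebra is a positive measure (see also [O1]), and a measure leaves no room for poles of excessive order. His argument still relies on the non-cancellation theorem, and on the fact that tempered residual cosets are not nested. To carry it to an arbitrary $\mathcal O$ one needs in addition a comparison with Hecke algebras, such as [So]. Here one wall-crossing step, **5.2**, replaces the first two ingredients, and the computation in **4.1** replaces the third.

The residue calculus comes from Langlands [L], in the form given to it in [HO], [BS] and [H2]. We prove what we need of it. Testing against the centre, as in **6.2**, is the method of [O2]. The operator $\xi_0$ of **4.1** is taken from [H1], B.5. That iterated residues are alternating sums over chambers is familiar from the theory of hyperplane arrangements (compare [VG], [BV]).

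Sections 1 and 2 fix notation and state the results we quote. Section 3 contains the residue calculus, and Section 4 constructs the measures. Section 5 proves the criterion and Section 6 the decomposition. Paragraphs **3.4** and **6.3** serve only to put the result in the notation of [H2], and may be skipped. No result of [H2], [O2] or [O3] is used.

## 1. Notation and preliminaries

**1.1** Fix a maximal split torus of $G$ and a maximal compact subgroup $K$ in good position. All Levi and parabolic subgroups contain this torus, and Weyl group elements are represented in $K$. Haar measures are those of [W].

For a Levi subgroup $L$, let $T_L$ be the split part of its centre, $X(L)$ the torus of unramified characters, and $X_0(L)$ its unitary part. Let $\lambda\mapsto\chi_\lambda$ be the usual map $a^*_{L,\mathbb C}\to X(L)$. We identify the set $\mathcal P(L)$ of parabolic subgroups with Levi factor $L$ with the set of chambers of $a_L^*$. For $L\supset M$ there is an orthogonal decomposition $a_M^*=a_M^{L*}\oplus a_L^*$. The *parabolic rank* of $M$ is $\dim a_M^{G*}$.

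Any choice of base point makes $\mathcal O$ a complex torus, with ring of polynomial functions $\mathbb C[\mathcal O]$. Define $\Re\sigma\in a_M^*$ by requiring $\sigma\otimes\chi_{-\Re\sigma}$ to be unitary. Let $W$ be the stabiliser of $\mathcal O$ in $N_G(M)/M$, and $W^L$ its stabiliser in $N_L(M)/M$.

We write $\mathcal E_2(L,\sigma)$ for the finite set of irreducible square-integrable representations of $L$ whose cuspidal support contains $(M,\sigma)$. Recall from [BZ], §2, that for every $P\in\mathcal P(M)$ the irreducible representations of $G$ with this support are the constituents of $i_P^G\sigma$. Each of them embeds in $i_P^G\sigma$ for some $P$.

**1.2** A *flat* is a set $A=\sigma\otimes X(L)$ with $\sigma\in\mathcal O$ and $L\supset M$. We put $M_A=L$. The components of an intersection of flats are flats. A *hyperplane* of $A$ is a flat of codimension one in $A$. Two hyperplanes are *parallel* if they have the same Levi subgroup, and they are then equal or disjoint.

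Write $\Re A=r(A)+a_L^*$ with $r(A)\in a_M^{L*}$, and put
$$A^t=\{\sigma\in A:\Re\sigma=r(A)\}.$$
These are the points of $A$ that are unitary on $T_L$. At the other points of $A$ the set $\mathcal E_2(L,\sigma)$ is empty. Give $X_0(T_L)$ mass one. Give $X_0(L)$ and its orbits the measures for which restriction to $T_L$ and the orbit maps preserve measure locally.

Let $\mathcal R(A)$ be the space of rational functions on $A$ whose poles lie on hyperplanes. The *walls* of $h\in\mathcal R(A)$ are the real parts of its polar hyperplanes. For $r\in\Re A$ off the walls, $\int_{A,r}h$ denotes the integral over $\{\sigma\in A:\Re\sigma=r\}$. It is locally constant in $r$. By Fourier series,

$$\int_{A,r}\phi h=0\ \text{ for all }\phi\in\mathbb C[\mathcal O]\quad\Longrightarrow\quad h=0.\tag{1.2.1}$$

Let $Q\in\mathcal P(M_A)$ and take $r=r(A)+tv$ with $v$ in the chamber $Q$. We write $\int_{A,Q}h$ for the value of the integral when $t\gg0$, and $\int^0_{A,Q}h$ for its value when $t>0$ is small. Fix real weights $c_Q$ with $\sum_{Q\in\mathcal P(L)}c_Q=1$ for each $L\supset M$, and with $c_{wQ}=c_Q$ for $w\in W$. Put
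$$\langle h\rangle_A=\sum_{Q\in\mathcal P(M_A)}c_Q\int^0_{A,Q}h .$$
Then $\langle h\rangle_{wA}=\langle h\circ w\rangle_A$. If $h$ is regular on $A^t$, then $\langle h\rangle_A=\int_{A^t}h$.

**1.3** We recall some facts from [W], IV and V.2. For $P,P'\in\mathcal P(M)$, the intertwining operator $J_{P'|P}(\sigma):i_P^G\sigma\to i_{P'}^G\sigma$ is given on an open subset of $\mathcal O$ by
$$v\mapsto\int_{U\cap U'\backslash U'}v(u'\,\cdot)\,du'.$$
It is rational, with poles on hyperplanes. The product $J_{P''|P'}J_{P'|P}$ is a rational scalar multiple of $J_{P''|P}$, and the scalar is $1$ if $P''=\bar P$.

The function $\mu$ is defined by $J_{P|\bar P}J_{\bar P|P}=\mu^{-1}$. It is independent of $P$ and $W$-invariant. It is the product of the functions $\mu^L$ of the minimal Levi subgroups $L\supsetneq M$, and $\mu^L$ is invariant under $X(L)$.

Call a nonzero rational function on a flat *split* if all its zeros and poles lie on hyperplanes. Thus $\mu$ is split. If $h$ is split on $A$ and $C\subset A$ is a flat, let $o_C(h)$ be the sum of the pole orders of $h$ along the hyperplanes containing $C$, zeros being counted negatively. The *order of the pole* of $\mu$ at $\sigma$ is the same sum over the hyperplanes through $\sigma$. It equals $o_C(\mu)$ for $C=\sigma\otimes X(G)$.

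## 2. The Plancherel formula and the inversion formula

**2.1** Let $\pi$ be a square-integrable representation of a Levi subgroup $L$, with formal degree $\deg(\pi)$. Define $\mu(\pi\otimes\chi)$ as in **1.3**. It is rational in $\chi\in X(L)$, with poles on hyperplanes, and it is regular and nonnegative on $X_0(L)$ ([W], V.2.1). It equals $1$ if $L=G$. For $f\in C_c^\infty(G)$ put
$$\Theta_\pi(f,g)=\operatorname{tr}\big(i_Q^G\pi(g)\,i_Q^G\pi(f)\big).$$
This does not depend on $Q\in\mathcal P(L)$.

Harish-Chandra's Plancherel formula ([W], VIII.1.1) reads
$$f(g^{-1})=\sum_{(L,\mathcal O')}\frac{\gamma(G/L)}{|W(L,\mathcal O')|}\int_{\mathcal O'}\deg(\pi)\,\mu(\pi)\,\Theta_\pi(f,g)\,d\pi .\tag{2.1.1}$$
Here $\mathcal O'$ is an $X_0(L)$-orbit of square-integrable representations of $L$, and $W(L,\mathcal O')$ is its stabiliser in $N_G(L)/L$. The constant $\gamma(G/L)>0$ is that of [W], I.1. The sum runs over conjugacy classes of pairs, and its terms do not depend on the representatives. For functions bi-invariant under a given compact open subgroup, only finitely many classes contribute ([W], VIII.1.2).

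**2.2** Fix $P\in\mathcal P(M)$. A *polynomial family* $\xi$ assigns to each $\sigma\in\mathcal O$, compatibly with isomorphisms, an operator $\xi(\sigma):i_P^G\sigma\to i_{\bar P}^G\sigma$. We require it to be bi-invariant under a fixed compact open subgroup, and polynomial in $\sigma$ after restriction of functions to $K$. Put
$$\Psi_{\xi,g}(\sigma)=\gamma(G/M)\deg(\sigma)\operatorname{tr}\big(i_P^G\sigma(g)\,J_{\bar P|P}(\sigma)^{-1}\xi(\sigma)\big),\qquad f_\xi(g^{-1})=\int_{\mathcal O,P}\Psi_{\xi,g}.$$
The factor $\deg(\sigma)$ is constant on $\mathcal O$, and $\Psi_{\xi,g}\in\mathcal R(\mathcal O)$. Let $\lambda(w)v=v(w^{-1}\cdot)$.

The inversion formula ([H1], A.2.1, A.2.3 and A.2.4) says that $f_\xi\in C_c^\infty(G)$, that $f_\xi$ annihilates the irreducible representations whose cuspidal support does not meet $\mathcal O$, and that
$$i_P^G\sigma(f_\xi)=\sum_{w\in W}J_{P|w\bar P}(\sigma)\,\lambda(w)\,\xi(w^{-1}\sigma)\,\lambda(w)^{-1}J_{wP|P}(\sigma).\tag{2.2.1}$$

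So in (2.1.1) for $f_\xi$ we may assume that $L\supset M$ and that $\mathcal O'$ meets $\mathcal E_2(L,\sigma)$ for some $\sigma\in\mathcal O$. Also, (2.2.1) gives:

(2.2.2) *If $z\in\mathbb C[\mathcal O]^W$, then $f_{z\xi}$ acts as $z(\sigma)f_\xi$ on $i_P^G\sigma$, and hence on its constituents.*

## 3. The residue theorem

**3.1** Let $B$ be a hyperplane of $A$, and $n\in a^*_{M_A}$ a unit vector orthogonal to $a^*_{M_B}$. For $h\in\mathcal R(A)$ and generic $\sigma\in B$ put
$$(\operatorname{Res}_Bh)(\sigma)=\operatorname{Res}_{s=0}\,h(\sigma\otimes\chi_{sn}).$$

With a base point in $B$, this hyperplane has an equation $x=(\text{a character})-1$ in $A$. For $\sigma\in B$ we have $x(\sigma\otimes\chi_{sn})=e^{as}-1$, with $a\ne0$ independent of $\sigma$. Hence all Laurent coefficients of $h(\sigma\otimes\chi_{sn})$ lie in $\mathcal R(B)$, with poles on the other polar hyperplanes of $h$. If $B$ is a pole of order $d\ge1$, then
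$$\operatorname{Res}_B(x^{d-1}h)=a^{-1}(x^dh)|_B\neq0.\tag{3.1.1}$$

Let $[r_-,r_+]\subset\Re A$ be a segment in the direction $n$, with endpoints off the walls. Suppose that it meets only walls $\Re B'$ with $B'$ parallel to $B$, at points $r_{B'}$. Then
$$\int_{A,r_+}h-\int_{A,r_-}h=\sum_{B'}\kappa_{B'}\int_{B',r_{B'}}\operatorname{Res}_{B'}h,\tag{3.1.2}$$
with nonzero real constants $\kappa_{B'}$ independent of $h$. Indeed, $A$ is finitely covered by $X(M_B)\times\mathbb C^\times$, with the second factor in the direction $n$. Formula (3.1.2) is Cauchy's formula on an annulus in that factor.

A *chain* is a sequence $\mathcal O=A_0\supset A_1\supset\dots\supset A_k$ in which each flat is a hyperplane of the preceding one. Its *iterated residue* is $\operatorname{Res}_{A_k}\cdots\operatorname{Res}_{A_1}$.

**3.2** A *transversal operator* along $A$ is a map $\mathbb C[\mathcal O]\to\mathcal R(A)$ of the form
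$$D\phi=\sum_\beta h_\beta\,(\partial^\beta\phi)|_A ,$$
where the sum is finite, $h_\beta\in\mathcal R(A)$, and the $\partial^\beta$ are monomials in the derivations along a basis of $a_M^{M_A*}$. By Taylor's formula in $s$, $\operatorname{Res}_B\circ D$ is then transversal along $B$. So for $\psi\in\mathcal R(\mathcal O)$, any iterated residue of $\phi\psi$ is a transversal operator applied to $\phi$.

**Lemma:** *Let $(D_A)$ be a finite family of transversal operators with $\sum_A\langle D_A\phi\rangle_A=0$ for all $\phi\in\mathbb C[\mathcal O]$. Then all coefficients of all the $D_A$ vanish.*

*Proof:* Otherwise, take $A$ of maximal dimension among the flats that carry a nonzero coefficient, and put the base point in $A$. Choose functions $x_i=(\text{a character trivial on }A)-1$ whose differentials form a basis of the dual of $a_M^{M_A*}$. Write $D_A$ in the dual basis $\partial_i$, and take $\beta$ of maximal length with $h_\beta\neq0$.

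None of the other flats with a nonzero coefficient contains $A$. So there is a polynomial $p$, with $p|_A\ne0$, that vanishes to high order on all of them and makes $ph_\beta$ regular on $A$. For the test function $\phi\,p\,x^\beta$ the other terms of the sum vanish, while
$$D_A(\phi\,p\,x^\beta)=\beta!\,(\phi p)|_A\,h_\beta .$$
Hence $\int_{A^t}\phi\,ph_\beta=0$ for all $\phi$. This contradicts (1.2.1). ∎

**3.3 Proposition:** *Let $P\in\mathcal P(M)$. There are unique maps $\operatorname{Res}^P_A:\mathcal R(\mathcal O)\to\mathcal R(A)$ with the following properties.*

*(i) On the functions with poles in a given finite set of hyperplanes, $\operatorname{Res}_A^P$ is a real linear combination of iterated residues along chains ending at $A$, and it is zero for almost all $A$.*

*(ii) For all $\psi\in\mathcal R(\mathcal O)$ we have $\int_{\mathcal O,P}\psi=\sum_A\langle\operatorname{Res}^P_A\psi\rangle_A$.*

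*Proof:* We show, by induction on $\dim A$, that any integral $\int_{A,r}h$ has such an expansion over the flats contained in $A$, the poles of $h$ being confined to a given finite set. For each $Q\in\mathcal P(M_A)$, join $r$ to a point near $r(A)$ in the direction $Q$. Use a path that crosses the walls orthogonally and one at a time. Apply (3.1.2) at each crossing and average with the weights $c_Q$. The result is $\langle h\rangle_A$ plus a combination of integrals $\int_{B,r_B}\operatorname{Res}_Bh$, and the induction hypothesis applies to these.

Given two expansions, apply Lemma **3.2** to the differences of the operators $\phi\mapsto\operatorname{Res}_A^P(\phi\psi)$, and take $\phi=1$. This shows that $\operatorname{Res}_A^P\psi$ depends on none of the choices. ∎

**3.4 Lemma:** *(i) For $w\in W$ we have $(\operatorname{Res}^{wP}_{wA}\psi)\circ w=\operatorname{Res}_A^P(\psi\circ w)$.*

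*(ii) If $P\cap M_S=P'\cap M_S$ for every polar hyperplane $S$ of $\psi$ that contains $A$, then $\operatorname{Res}^P_A\psi=\operatorname{Res}^{P'}_A\psi$.*

*Proof:* Part (i) follows from uniqueness. For (ii), choose a polynomial $p$, with $p|_A\neq0$, that removes the poles of $\psi$ not containing $A$. No wall of $\phi p\psi$ separates the far parts of the chambers $P$ and $P'$. By **3.2**, the operator $D\phi=(\operatorname{Res}_A^P-\operatorname{Res}_A^{P'})(\phi\psi)$ therefore has the property that all coefficients of $D(p\,\cdot)$ vanish. The coefficients of top order of $D(p\,\cdot)$ are those of $D$ multiplied by $p|_A$. So $D=0$. ∎

## 4. A commutative subalgebra of the Hecke algebra

**4.1** Fix $P=MU$, and let $E$ be the space of $\sigma$. Let $H\subset K$ be a compact open subgroup with $H=(H\cap\bar U)(H\cap M)(H\cap U)$ and $E^{H\cap M}\neq0$. Arbitrarily small such subgroups exist. Define
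$$\varepsilon:i_P^G\sigma\to E^{H\cap M},\qquad\iota:E^{H\cap M}\to i_{\bar P}^G\sigma$$
as follows. The vector $\varepsilon(v)$ is the mean of $v$ over $H$. The function $\iota(e)$ is right $H$-invariant, is supported on $\bar PH=\bar P(H\cap U)$, and has value $e/\operatorname{vol}(H\cap U)$ at $1$.

Both maps are compatible with isomorphisms, and are unchanged by unramified twists after restriction to $K$. So $\xi_0=\iota\varepsilon$ is a polynomial family. For $\phi\in\mathbb C[\mathcal O]$ put $\theta_\phi=f_{\phi\xi_0}$. This function is bi-invariant under $H$.

**Lemma:** *(i) There is a constant $c>0$ such that $\theta_\phi(1)=c\int_{\mathcal O,P}\phi\mu$ for all $\phi$.*

*(ii) For every $\sigma$, the map $\phi\mapsto i_P^G\sigma(\theta_\phi)$ is multiplicative, and $\varepsilon\circ i_P^G\sigma(\theta_\phi)=\phi(\sigma)\,\varepsilon$.*

*Proof:* For generic $\sigma$ put
$$a_w=J_{P|w\bar P}\,\lambda(w)\,\iota,\qquad b_w=\varepsilon\,\lambda(w)^{-1}J_{wP|P},$$
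where $\iota$ and $\varepsilon$ are taken for $w^{-1}\sigma$. By (2.2.1),
$$i_P^G\sigma(\theta_\phi)=\sum_w\phi(w^{-1}\sigma)\,a_wb_w.$$

We claim that $b_{w'}a_w$ is the identity if $w'=w$ and zero otherwise. By **1.3** it is a scalar multiple of $\varepsilon\lambda(w')^{-1}J_{w'P|w\bar P}\lambda(w)\iota$, and the scalar is $1$ if $w'=w$. On $H$-invariant functions, $\varepsilon$ is evaluation at $1$. So, in the domain of convergence, this operator sends $e$ to
$$\int\iota(e)(w^{-1}w'u)\,du ,$$
where $u$ runs over a quotient of $U$, and over $U$ itself if $w'=w$. If $w'=w$ the integral equals $e$. If $w'\neq w$, the Bruhat decomposition shows that $w^{-1}w'U$ does not meet $\bar PU$, so the integrand vanishes. The claim follows by rationality.

Since $b_1=\varepsilon$, the claim gives (ii) for generic $\sigma$. The identities in (ii) are polynomial in $\sigma$, so they hold everywhere. Finally,
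$$\operatorname{tr}(J_{\bar P|P}^{-1}\xi_0)=\mu\operatorname{tr}(\varepsilon J_{P|\bar P}\iota)=\mu\operatorname{tr}(b_1a_1)=\mu\dim E^{H\cap M},$$
which gives (i). ∎

**4.2 Proposition:** *For each $P\in\mathcal P(M)$ there is a unique finite family of functions $\rho^P_A\in\mathcal R(A)$, regular and nonnegative on $A^t$, such that*
$$\int_{\mathcal O,P}\phi\mu=\sum_A\int_{A^t}\phi\,\rho_A^P\qquad(\phi\in\mathbb C[\mathcal O]).$$
*Suppose that $M_A=G$ and $\sigma\in A^t$. Then $\mathcal E_2(G,\sigma)\neq\emptyset$ if and only if $\rho^P_A\neq0$ for some $P$.*

*Proof:* Uniqueness is a case of **3.2**. In particular, the functions constructed below do not depend on $H$.

Let $V$ be a constituent of $i_P^G\sigma$. By **4.1**(ii), the image of the idempotent $V(\theta_1)$ is a finite-dimensional $\mathbb C[\mathcal O]$-module. By (2.2.2), an invariant polynomial $z$ acts on it by $z(\sigma)$, so its weights lie in $W\sigma$. The trace of $V(\theta_\phi)$ is the sum of the values of $\phi$ at these weights, counted with multiplicity.

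Now let $A$ be a flat, $L=M_A$, $\sigma\in A^t$ and $\pi\in\mathcal E_2(L,\sigma)$. By the above, for each $\chi\in X(L)$ there are integers $m_w\ge0$ such that
$$\Theta_{\pi\otimes\chi}(\theta_\phi,1)=\sum_{w\in W}m_w\,\phi\big(w(\sigma\otimes\chi)\big)\quad\text{for all }\phi.\tag{4.2.1}$$
The sum $\sum m_w$ is at most $\dim(i_Q^G\pi)^H$, so only finitely many tuples $(m_w)$ occur. One of them serves for a Zariski dense set of $\chi$. It then serves for all $\chi$, because both sides are polynomial in $\chi$.

Insert (4.2.1) in the Plancherel formula for $\theta_\phi(1)$, and use **4.1**(i). We find that $\int_{\mathcal O,P}\phi\mu$ is a finite combination, with positive coefficients independent of $\phi$, of the integrals
$$m_w\int_{X_0(L)}\phi\big(w(\sigma\otimes\chi)\big)\,\mu(\pi\otimes\chi)\,d\chi .$$
Summing over the fibres of the finite covering $X(L)\to wA$ puts each of these in the required form.

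A flat with Levi subgroup $G$ receives contributions only from $L=G$. So if $M_A=G$ and $\rho_A^P\ne0$, there is a square-integrable representation of $G$ whose support meets $A^t$. Its unitary twists account for every point of $A^t$.

Conversely, let $\pi\in\mathcal E_2(G,\sigma)$. Choose $P$ with $\pi\subset i_P^G\sigma$, a vector $v\in\pi$ with $v(1)\neq0$, and $H$ fixing $v$. Then $\varepsilon$ is nonzero on $\pi$, so $\sigma$ is a weight of $\pi$ by **4.1**(ii). Thus $m_w>0$ for some $w$ fixing $\sigma$, and $\pi$ contributes positively to $\rho_A^P$. All other contributions are nonnegative. ∎

## 5. The poles of Harish-Chandra's μ function

**5.1** Let $\mathcal M$ be the space of functionals
$$\Lambda(\phi)=\sum_A\int_{A^t}\phi\rho_A ,$$
where the sum is finite and each $\rho_A\in\mathcal R(A)$ is regular on $A^t$. By **3.2**, $\Lambda$ determines its *components* $\rho_A$. The ring $\mathbb C[\mathcal O]$ acts by $(x\Lambda)(\phi)=\Lambda(x\phi)$, which multiplies each component by $x|_A$. Consequently, for $\Lambda\in\mathcal M$ and $d\geq1$,
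$$x^d\Lambda=0\ \Longrightarrow\ x\Lambda=0.\tag{5.1.1}$$

Let $\mathcal N$ be the module generated by the functionals $\phi\mapsto\int_{\mathcal O,P}\phi\mu$, for $P\in\mathcal P(M)$. By **4.2**, $\mathcal N\subset\mathcal M$.

**5.2** For a chain $A_0\supset\dots\supset A_k$, put $\mu_0=\mu$ and $\mu_i=\operatorname{Res}_{A_i}\mu_{i-1}$. Call the chain *polar* if each $A_i$ is a pole of $\mu_{i-1}$.

**Proposition:** *Along a polar chain the following hold.*

*(i) Each $A_i$ with $i\geq1$ is a simple pole of $\mu_{i-1}$.*

*(ii) For every $Q\in\mathcal P(M_{A_i})$, the functional $\phi\mapsto\int_{A_i,Q}\phi\mu_i$ lies in $\mathcal N$.*

*(iii) The function $\mu_i$ is split, and $o_C(\mu_i)=o_C(\mu)-i$ for every flat $C\subset A_i$.*

*Proof:* The assertions are clear for $i=0$. Assume them for $h=\mu_{i-1}$ on $A=A_{i-1}$, and let $B=A_i$ be a pole of order $d\geq1$. Take $n$ and $x$ as in **3.1**, and extend $x$ to a polynomial on $\mathcal O$.

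Let $Q\in\mathcal P(M_B)$, and let $v$ lie in the chamber $Q$. Consider the segment with endpoints
$$r(A)+tv\pm sn,\qquad t\gg s\gg0 .$$
Its endpoints lie far inside two adjacent chambers $Q_\pm\in\mathcal P(M_A)$. It crosses all the walls of $h$ that are parallel to $\Re B$, at points far inside the chamber $Q$, and it crosses no other wall.

The polar hyperplanes of $h$ parallel to $B$, other than $B$, are disjoint from $B$. Choose a polynomial $p$ that equals $1$ on $B$ and vanishes to high order on them. Then (3.1.2) gives
$$\int_{A,Q_+}\phi ph-\int_{A,Q_-}\phi ph=\kappa_B\,\Lambda(\phi),\qquad\text{where}\quad\Lambda(\phi)=\int_{B,Q}\operatorname{Res}_B(\phi ph).$$
So $\Lambda\in\mathcal N$ by the induction hypothesis.

Clearly $x^d\Lambda=0$. On the other hand, (3.1.1) gives
$$(x^{d-1}\Lambda)(\phi)=a^{-1}\int_{B,Q}\phi\,(x^dh)|_B ,$$
and this functional is nonzero by (1.2.1). By (5.1.1) we must have $d=1$. Then $\Lambda(\phi)=\int_{B,Q}\phi\mu_i$, which proves (i) and (ii).

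In exponential coordinates at a point of $B$, the split function $h$ is a unit times a product of integer powers of pairwise non-proportional linear forms. Taking the residue deletes the simple factor belonging to $B$. It restricts the other factors to nonzero linear forms on $B$, and such a form vanishes on $C$ exactly when it did before. This proves (iii). ∎

**5.3** As in [H2], call a flat $A$ *residual* if, for some polynomial $\phi$, some iterated residue of $\phi\mu$ along a chain ending at $A$ is nonzero.

**Theorem:** *Every flat $A$ satisfies $o_A(\mu)\le\operatorname{codim}A$. For $\sigma\in A^t$, the following are equivalent:*

*(a) $o_A(\mu)=\operatorname{codim}A$;*

*(b) $A$ is the end of a polar chain;*

*(c) $A$ is residual;*

*(d) $\mathcal E_2(M_A,\sigma)\neq\emptyset$.*

*Proof:* If $A$ ends a polar chain of length $k$, then $0=o_A(\mu_k)=o_A(\mu)-k$, so (a) holds. Now suppose that $o_A(\mu)\ge\operatorname{codim}A$. If a polar chain has reached $A_i\supsetneq A$, then $o_A(\mu_i)=o_A(\mu)-i>0$. So some polar hyperplane of $\mu_i$ contains $A$, and the chain can be continued. Starting from $\mathcal O$, we arrive at $A$. This proves the inequality and the equivalence of (a) and (b).

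Along a polar chain all poles are simple, so the iterated residue of $\phi\mu$ is $\phi\mu_k$, with $\mu_k\neq0$. Along any other chain it becomes zero at the first step that is not a pole. So (b) and (c) are equivalent.

By the product formula, $o_A(\mu)=o_A(\mu^{M_A})$. To compare (d) with the other conditions we may therefore assume that $M_A=G$. Then $A$ has no hyperplanes.

If (b) holds, **5.2**(ii) says that $\phi\mapsto\int_{A^t}\phi\mu_k$ lies in $\mathcal N$. Its component on $A$ is nonzero, so the same is true of one of the generators of $\mathcal N$. Now **4.2** gives (d).

If (d) holds, then $\rho_A^P\neq0$ for some $P$. Comparing **3.3** with **4.2** by means of **3.2**, we get
$$\operatorname{Res}_A^P(\phi\mu)=\phi\,\rho_A^P .\tag{5.3.1}$$
Hence $A$ is residual. ∎

Taking $A=\sigma\otimes X(G)$, we obtain:

**Corollary:** *The order of the pole of $\mu$ at $\sigma\in\mathcal O$ never exceeds the parabolic rank of $M$. The representation $\sigma$ occurs in the cuspidal support of a square-integrable representation of $G$ if and only if equality holds and $\sigma$ is unitary on $T_G$.*

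## 6. The spectral decomposition

**6.1** Fix $P$, a polynomial family $\xi$ and $g\in G$. We first write the Plancherel formula as a sum over flats.

Let $A$ be a flat and $L=M_A$. Let $W_A$ be the subgroup of $W$ that fixes $A$ pointwise. It is also the stabiliser in $W^L$ of any one point of $A$. For $\sigma\in A^t$ and $\chi\in X(L)$ put
$$\Pi_A(\sigma\otimes\chi)=|W_A|\,\gamma(G/L)\sum_{\pi\in\mathcal E_2(L,\sigma)}\deg(\pi)\,\mu(\pi\otimes\chi)\,\Theta_{\pi\otimes\chi}(f_\xi,g).$$
Unitary twists carry the sets $\mathcal E_2(L,\sigma)$ to one another, so this defines an element of $\mathcal R(A)$ that is regular on $A^t$. It satisfies $\Pi_{wA}\circ w=\Pi_A$.

**Lemma:** $\displaystyle f_\xi(g^{-1})=\frac1{|W|}\sum_A\int_{A^t}\Pi_A .$

*Proof:* Consider the pairs $(L,\mathcal O')$ such that $L\supset M$ and $\mathcal O'$ meets some $\mathcal E_2(L,\sigma)$ with $\sigma\in\mathcal O$. By uniqueness of cuspidal support, an element of $G$ that carries one such pair to another can be modified, by an element of the second Levi subgroup, so as to normalise $(M,\mathcal O)$. Hence the conjugacy classes of these pairs are $W$-orbits, and the stabiliser of $(L,\mathcal O')$ in $W$ has order $|W^L|\,|W(L,\mathcal O')|$.

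In (2.1.1) we may thus sum over all these pairs, replacing $|W(L,\mathcal O')|^{-1}$ by $|W^L|/|W|$. Each $\pi\in\mathcal O'$ belongs to $\mathcal E_2(L,\sigma)$ for the points $\sigma$ of a single $W^L$-orbit. This orbit has $|W^L|/|W_A|$ elements, where $A=\sigma\otimes X(L)$. The correspondence between $\pi$ and $\sigma$ preserves measure locally, and the formula follows. ∎

**6.2** Write $\Psi=\Psi_{\xi,g}$ for the integrand of (#), and put
$$\Phi_A=\sum_{w\in W}(\operatorname{Res}^P_{wA}\Psi)\circ w\ \in\mathcal R(A).$$

**Theorem:** *For every flat $A$ we have the identity of rational functions*
$$\Phi_A=\Pi_A .\tag{6.2.1}$$
*In particular, $\Phi_A$ is regular on $A^t$, and it vanishes unless $A$ is residual. Moreover,*
$$\int_{\Re\sigma\gg_P0}\Psi(\sigma)\,d\sigma=\frac1{|W|}\sum_{A\ \mathrm{residual}}\int_{A^t}\Phi_A .\tag{6.2.2}$$
*Finally, if $\mathcal E_2(G,\sigma)\neq\emptyset$, then $\sigma$ lies on a residual flat $A$ with $M_A=G$.*

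*Proof:* Let $\phi\in\mathbb C[\mathcal O]$ and $z=\sum_w\phi\circ w^{-1}$. We compute $f_{z\xi}(g^{-1})$ in two ways.

By **3.3** and the $W$-invariance of the averages $\langle\ \rangle_A$,
$$f_{z\xi}(g^{-1})=\int_{\mathcal O,P}z\Psi=\sum_A\langle D_A\phi\rangle_A,\qquad D_A\phi=\sum_w\Big(\operatorname{Res}^P_{wA}\big((\phi\circ w^{-1})\Psi\big)\Big)\circ w .$$
Each $D_A$ is transversal along $A$, because $w$ carries $a_M^{M_A*}$ to $a_M^{M_{wA}*}$.

By (2.2.2), replacing $\xi$ by $z\xi$ multiplies $\Pi_A$ by $z$. So **6.1** gives
$$f_{z\xi}(g^{-1})=\frac1{|W|}\sum_A\int_{A^t}z\,\Pi_A=\sum_A\langle\phi\,\Pi_A\rangle_A .$$

Lemma **3.2** now yields $D_A\phi=\phi\,\Pi_A$, and $\phi=1$ gives (6.2.1). The remaining assertions follow from **6.1** and **5.3**. ∎

**6.3** We translate the theorem into the notation of [H2], Theorem 8.2. Two rank one facts due to Harish-Chandra are used for this purpose only.

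The first concerns the poles of $\Psi$. For $M$ maximal, $J_{P|\bar P}$ is regular off the unitary axis ([S], 5.4.2.1), and $\mu J_{P|\bar P}$ is regular on it ([W], V.2.3). By factorisation, for any $M$ the poles of $\Psi$ are among those of $\mu$.

The second concerns their directions. Let $\Sigma$ be the set of reduced roots $\alpha$ of $T_M$ with $W^{M_\alpha}\neq1$, where $M_\alpha\supset M$ is the rank one Levi subgroup attached to $\alpha$. Every polar hyperplane of $\mu$ has Levi subgroup $M_\alpha$ for some $\alpha\in\Sigma$ ([S], 5.4.2.2–3).

*The residue data.* In [H2] the averages $\langle\ \rangle_A$ give equal weight to the regions cut out by the directions of the poles of $\mu$. Choose the $c_Q$ by dividing the weight of each region equally among its chambers. By **3.2**, our $\operatorname{Res}_A^P$ are then the residue data of [H2]. The residual flats form the set denoted there by $\mathcal A_\mu(\mathcal S)$.

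*The inner sum.* The reflections attached to $\Sigma$ generate a normal subgroup $W_{\mathcal O}$ of $W$. Let $\Delta\subset\Sigma$ be the base that is positive for $P$, and $W_\Delta$ its stabiliser, so that $W=W_\Delta\ltimes W_{\mathcal O}$. For $\Omega\subset\Delta$, let $L=M_\Omega$ be the Levi subgroup generated by $M$ and $\Omega$, and let $W_\Omega$ be generated by the reflections in $\Omega$.

Let $W_L^+$ be a set of representatives of $W/W^L$ that keep positive the positive roots of $\Sigma$ in $L$. If $M_A=L$, Lemma **3.4** gives
$$\Phi_A(\sigma)=\sum_{w'\in W^L}\sum_{w\in W_L^+}\big(\operatorname{Res}^P_{w'A}(\Psi\circ w)\big)(w'\sigma).$$
This is the double sum in [H2], (8.2.1) and (8.2.2).

*The outer sum.* Let $n(L)$ be the number of chambers that $\Sigma$ cuts out in $a_L^*$. This is the meaning that $|\mathcal P_{\mathcal S}(L)|$ has in [H2], 4.6. Put $W_{\Delta,L}=W_\Delta/(W_\Delta\cap W^L)$. The group $W^L$ is the fixer of a generic dominant point of $a_L^*$, so $W^L=(W_\Delta\cap W^L)\ltimes W_\Omega$. Therefore
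$$|W|=[W_{\mathcal O}:W_\Omega]\,|W_{\Delta,L}|\,|W^L| .$$

Count each residual flat $A$ once for every chamber of $\Sigma$ in $a^*_{M_A}$, with weight $1/n(M_A)$. Such a chamber is a facet of $\Sigma$. It is $W_{\mathcal O}$-conjugate to exactly one facet of the dominant chamber, and the facet of type $\Omega$ has stabiliser $W_\Omega$. Since $\int_{A^t}\Phi_A$ depends only on the $W$-orbit of $A$, formula (6.2.2) becomes
$$f_\xi(g^{-1})=\sum_{\Omega\subset\Delta}\ \sum_{[A]}\frac1{|W_{\Delta,M_\Omega}|\;n(M_\Omega)\;|\mathrm{Stab}(A)|}\int_{A^t}\Phi_A .$$
Here $[A]$ runs over the $W^{M_\Omega}$-orbits of residual flats with $M_A=M_\Omega$, and $\mathrm{Stab}(A)=\{w\in W^{M_A}:wA=A\}$. This is (8.2.1) of [H2].

Dividing (6.2.1) by $|W_A|$ gives (8.2.2) of [H2], except that the arXiv text has $|\mathrm{Stab}(A)|$ in place of $|W_A|$. The two agree unless some element of $W^{M_A}$ acts on $A$ by a nontrivial translation. In that case $|W_A|$ is the correct factor, as the count in **6.1** shows. This happens in $\mathrm{GSp}_4$ for the flat of characters $|\cdot|\eta\times\eta\rtimes\chi$, where $\eta$ is the unramified quadratic character and $\chi$ is unramified.

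*Remark:* The non-cancellation statement of [H2], B.3, now comes out as a consequence. Let $A$ be residual with $M_A=G$. By (5.3.1), the terms of $\sum_w(\operatorname{Res}^P_{wA}\mu)\circ w$ are nonnegative. They are constant on $A$, since $\mu$ is $X(G)$-invariant. Choose $P_0$ with $\rho_A^{P_0}\neq0$, and $w\in W_{\mathcal O}$ such that $w^{-1}P$ and $P_0$ give the same signs to $\Sigma$. By **3.4**, the term indexed by $w$ equals $\rho_A^{P_0}$. So the sum is positive.
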